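\documentclass[leqno,11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\def\P{{\mathbf P}}
\def\E{{\mathbf E}}
\def\F{{\mathcal F}}
\def\Su{{\mathcal S}}
\def\z{{\mathbb Z}}
\def\ep{\varepsilon}

\begin{document}

\centerline{\Large\bf Branching random walk in $\z^{d}$ with saturated}
\centerline{\Large\bf branching at the origin only}

\bigskip

{\leftskip=2truecm \rightskip=2truecm \small
\noindent{\slshape\bfseries Summary.} We determine the order of the extinction transition for a branching random walk in $\z^d$ whose total birth rate is an arbitrary bounded nondecreasing function of the number of particles at the origin. Suppose that $k$ particles are needed for a birth. If $k|d-2|>2$, the process always dies out locally. If $k|d-2|<2$, there is a transition and the survival probability is continuous. If $k|d-2|=2$, as for ordinary branching in $\z^4$ and for reproduction in pairs in $\z$ and $\z^3$, the critical process survives. In this case we prove an exact identity for the jump and find the tail exponent of the total progeny, which varies with the birth rate.
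\par}

\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{Introduction}

Particles move independently on $\z^d$ as continuous time random walks with infinitesimal transition matrix $A=|a(\mathbf x,\mathbf y)|$. A particle located at the origin dies at rate $\varkappa>0$. When the origin holds $n$ particles, a new particle is born there at rate $\lambda b(n)$, where $\lambda>0$. There are no births or deaths elsewhere.

For $b(n)=n$ this is the catalytic branching random walk with binary splitting, see \cite{ABY,Bu}. The asymptotic probability that the critical process occupies the origin was found by Vatutin and Topchii \cite{VT} for $d\ne4$. Hu, Vatutin and Topchii \cite{HVT} settled the case $d=4$, where a logarithmic factor appears and the Yaglom limit has an atom. This theory rests on the independence of different families, that is, on a catalyst of unlimited productivity. The generations then form a Galton--Watson process, so the transition from extinction to survival is continuous in every dimension.

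Nonlinear reactions at a single site have been studied in physics, mostly by field-theoretic methods and simulation \cite{DW,BH,BH2,BK,BKM}. In this paper we treat a catalyst of limited productivity under the following assumptions.

\textbf{Hypothesis (I)}: The random walk is irreducible, $a(\mathbf x,\mathbf y)=a(\mathbf y-\mathbf x)=a(\mathbf x-\mathbf y)$, $\sum_{\mathbf x}a(\mathbf x)=0$ and $\sum_{\mathbf x}|\mathbf x|^2a(\mathbf x)<\infty$.

\textbf{Hypothesis (II)}: The function $b:\z_+\to[0,1]$ is nondecreasing, $b(0)=0$, and
$$k:=\min\{n: b(n)>0\}<\infty .$$

Examples are the Michaelis--Menten rate $n/(1+n)$, for which $k=1$, and the rate $\mathbf 1_{\{n\ge2\}}$ of reproduction in pairs. No concavity is assumed, so particles may cooperate as well as compete.

The process starts with $k$ particles at the origin. Let $\mu_0(t)$ be the number of particles at the origin at moment $t$, let $N(t)$ be the number of births in $(0,t]$, and let $N:=N(\infty)$. Put
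$$\Su:=\{N=\infty\},\qquad \theta(\lambda):=\P(\Su),\qquad \lambda_c:=\inf\{\lambda:\theta(\lambda)>0\}.$$
Almost surely, $\Su$ occurs if and only if the origin is occupied at arbitrarily large times. Our first result is the phase diagram.

\begin{theorem}\label{T1} Let Hypotheses (I) and (II) hold.

(i) If $k|d-2|>2$, then $\theta(\lambda)=0$ for all $\lambda$.

(ii) If $k|d-2|<2$, then $0<\lambda_c<\infty$ and $\theta$ is continuous. In particular, $\theta(\lambda_c)=0$.

(iii) If $k|d-2|=2$, that is, $(d,k)\in\{(4,1),(3,2),(1,2)\}$, then $0<\lambda_c<\infty$ and $\theta(\lambda_c)>0$. The restriction of $\theta$ to $[\lambda_c,\infty)$ is continuous.
\end{theorem}

To describe the jump, let $p(t)$ be the probability that a particle started at the origin is alive and at the origin at moment $t$. Let $c_d$ be the constant in the asymptotics of $p$ given by Lemma \ref{Lp} below, and set
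$$m_j:=\int_0^\infty p^j(t)\,dt,\qquad c_*:=\frac{(kc_d)^k}{k!\,m_k}.$$

\begin{theorem}\label{T2} Let Hypotheses (I) and (II) hold, $k|d-2|=2$ and $\lambda\ge\lambda_c$. There is a constant $\rho(\lambda)\in(0,\lambda]$ such that $N(t)/t\to\rho(\lambda)\mathbf 1_{\Su}$ in $L^1$. The function
$$\beta(\lambda):=c_*\,\theta(\lambda)\,\rho^k(\lambda)$$
satisfies $\beta(\lambda)\ge(\lambda/\lambda_c)^k$ and
\begin{equation}\label{jump}
\beta(\lambda_c)=1 .
\end{equation}
Moreover,
\begin{equation}\label{tail}
\P(n<N<\infty)=n^{1-\beta(\lambda)+o(1)},\qquad n\to\infty .
\end{equation}
\end{theorem}

\begin{remark} The critical value of $\theta\rho^k$ does not depend on $b$, except through $k$. In $\z^4$, with the notation of Lemma \ref{Lp},
$$\theta(\lambda_c)\rho(\lambda_c)=\Gamma_4(1+\varkappa\Gamma_4)/\gamma_4 .$$
At $\lambda_c$, (\ref{tail}) says that the tail decays more slowly than any power. We do not determine its exact order, and we do not consider infinite initial configurations.
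\end{remark}

The closest earlier results concern one-dimensional models with interaction $|x-y|^{-s}$. For $s=2$ a jump was predicted in \cite{Th,AYH}. For independent percolation, Newman and Schulman \cite{NS} proved that a transition exists when $s\le2$, and Berger \cite{Be} proved its continuity when $s<2$. For $s=2$, Aizenman and Newman \cite{AN} proved discontinuity through an inequality analogous to $\beta\ge1$, and Imbrie and Newman \cite{IN} found a phase with a varying exponent. See also \cite{MSV} for oriented percolation and \cite{DGT} for short proofs. Equality at the critical point of the Ising chain has been announced by Bhattacharya \cite{Bh}. We take from these works the idea of counting the gaps that are not bridged, scale by scale. Our process is not a percolation model, however. It is in general not additive, and for $k\ge2$ a gap can be bridged only by several particles together.

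The mechanism is as follows. Let $k|d-2|=2$ and suppose that births stop after a long period at rate $\rho$. After a further time $u$, groups of $k$ returning particles meet at the origin at rate about $c_*\rho^k/u$. Each meeting restarts the process with probability $\theta$. So the length of a pause has tail $u^{-\beta}$, whose integrability changes at $\beta=1$. The two main steps in making this exact are to show that long pauses take up little time even at criticality (Lemma \ref{Ltight}), and that $\beta>1$ implies a finite time criterion for survival (Proposition \ref{Pcrit}).

Section 2 contains the construction of the process and the estimates for returning particles. The theorems are proved in Section 3.

\section{Auxiliary results and basic estimates}

We write $\alpha:=|d-2|/2$, so that the three cases of Theorem \ref{T1} are $k\alpha>1$, $k\alpha<1$ and $k\alpha=1$. Further, $N(s,t]:=N(t)-N(s)$, $\bar f(t):=\int_t^\infty f$, and $\|\cdot\|$ is the norm of $L^k(0,\infty)$. Positive constants $c,C$ may change from line to line.

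The return probability of the walk without killing satisfies $p(t;\mathbf 0)\sim\gamma_dt^{-d/2}$ with $\gamma_d>0$ (see \cite[Lemma 2.1]{HVT}). Let $\Gamma_d:=\int_0^\infty p(t;\mathbf 0)dt$. A particle leaves the origin, by a jump or by death, at rate $q:=\varkappa-a(\mathbf 0)$. Let $g$ be the defective density of the time until it comes back.

\begin{lemma}\label{Lp} The functions $p$ and $g$ are bounded and completely monotone, $m_1<\infty$, and $h:=1-\bar g(0)=1/(qm_1)$. As $t\to\infty$,
$$p(t)\sim c_dt^{-1-\alpha}\quad(d=1,3,4),\qquad p(t)\sim \frac{c_2}{t\log^2t}\quad(d=2),$$
where
$$c_1=\frac1{2\pi\varkappa^2\gamma_1},\qquad c_2=\frac1{\varkappa^2\gamma_2},\qquad c_d=\frac{\gamma_d}{(1+\varkappa\Gamma_d)^2}\quad(d=3,4).$$
For $d\le4$ we have $m_1g(t)\sim hp(t)$. For $d\ge5$ we have $p(t)\le Ct^{-1-\alpha}$.
\end{lemma}

\noindent\textbf{Proof.} Let $A^\circ$ be the restriction of $A$ to $\z^d\setminus\{\mathbf 0\}$. Then $p(t)=\langle\delta_{\mathbf 0},e^{t(A-\varkappa\delta_{\mathbf 0})}\delta_{\mathbf 0}\rangle$ and $qg(t)=\langle a,e^{tA^\circ}a\rangle$, so complete monotonicity follows from the spectral theorem. If $\hat p^\circ$ is the Laplace transform of $p(\cdot;\mathbf 0)$, then
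$$\hat p(z)=\frac{\hat p^\circ(z)}{1+\varkappa\hat p^\circ(z)},\qquad \frac1{\hat p(z)}=z+q(1-\hat g(z)).$$
This gives $m_1\le1/\varkappa$ and the value of $h$. Differentiating, we get as $z\downarrow0$
$$-\hat p'(z)\sim c_d\sqrt{\pi/z}\ \ (d=1,3),\quad -\hat p'(z)\sim\frac{c_2}{z\log^2z}\ \ (d=2),\quad \hat p''(z)\sim\frac{c_4}z\ \ (d=4).$$
In each case the same derivative of $\hat g$ is equivalent to that of $\hat p/(qm_1^2)$. Karamata's Tauberian theorem and the monotonicity of $p$ and $g$ give the asymptotics \cite[Section 1.7]{BGT}. Finally, $p(t)\le p(t;\mathbf 0)$. $\Box$

\medskip
We construct the processes for all $\lambda$ together, by the Poisson embedding used for Hawkes processes \cite{BM}. Take a Poisson process of unit intensity on $(0,\infty)^2$. Attach to each point $(s,z)$ an independent killed walk starting from the origin at moment $s$. This particle is born if and only if $z\le\lambda b(\mu_0(s-))$. The initial particles and those with $z\le\lambda$ are called \emph{potential} particles. Since $b$ is nondecreasing, the set of births increases with $\lambda$ and with the initial configuration. On a bounded time interval it is almost surely unchanged by a sufficiently small change of a given $\lambda$.

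Let $\F_t$ be generated by the Poisson points up to moment $t$ and by the times up to $t$ at which each walk is at the origin. Thus $\F_t$ records neither positions nor deaths, and a dead particle is counted as one that has not yet returned. For a particle $i$ born by moment $t$, let $y_i(t)$ be its age and let $x_i(t)\le y_i(t)$ be the time since its last visit to the origin. Given $\F_t$, the future visits of these particles are independent. Particle $i$ is at the origin at moment $t+u$ with probability $p_{x_i(t)}(u)$, where $p_0:=p$ and
$$p_x(u):=\frac1{h+\bar g(x)}\int_0^ug(x+s)p(u-s)\,ds,\qquad x>0 .$$
The same holds at stopping times.

Suppose that $k$ specified particles are at the origin at a stopping time $\tau$. Such particles exist at every birth time. The process built from them and from the Poisson points after $\tau$ is called the \emph{trial} started at $\tau$. It is a copy of the original process, independent of $\F_\tau$, and each of its births is a birth of the original process. We often use the binomial bound: if each of $L$ successive attempts succeeds with conditional probability at least $\pi$, then fewer than $\pi L/2$ succeed with probability at most $e^{-\pi L/8}$.

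\begin{lemma}\label{Lunif} Let $d\le4$. Then $p_x(u)\le Cp(x+u)$ for all $x,u\ge0$, and $p_x(u)\sim p(x+u)$ as $u\to\infty$, uniformly in $x\ge0$.
\end{lemma}

\noindent\textbf{Proof.} By dominated convergence, the part $s>u/2$ of the integral is equivalent to $m_1g(x+u)\sim hp(x+u)$, uniformly in $x$. Fix a large $X$ and consider the part $s\le u/2$. For $x\le X$ it equals $(\bar g(x)+o(1))p(x+u)$. For $X<x\le u$ it is at most $C\bar g(X)p(x+u)$. For $x>u$ it is at most $Cup(u)g(x)=o(p(x+u))$. Letting $X\to\infty$ proves the second claim. For bounded $u$ we have $p_x(u)\le Cg(x)\le Cp(x+u)$. $\Box$

\medskip
Condition on the past at a stopping time and measure time from it. For a set $S$ of at most $k$ existing particles put $p_S(u):=\prod_{i\in S}p_{x_i}(u)$. Given $v\ge0$, let $\tau_S$ be the first time $u\ge v$ at which all particles of $S$ are at the origin. By the strong Markov property,
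\begin{equation}\label{entr}
p_S(u)=\E\big[p^{|S|}(u-\tau_S);\,\tau_S\le u\big],\qquad u\ge v .
\end{equation}
Integration over $u$ gives
\begin{equation}\label{hit}
\frac1{m_{|S|}}\int_v^{v'}p_S\le\P(\tau_S\le v')\le C\int_v^{v'+1}p_S,\qquad \P(\tau_S<\infty)=\frac1{m_{|S|}}\int_v^\infty p_S .
\end{equation}
From now on $S$ and $S'$ denote sets of exactly $k$ particles.

We need two classical facts about a finite family of events $B$, each of which is independent of the family of its non-neighbours. Write $B'\sim B$ for distinct neighbours. The Chen--Stein bound \cite[Theorem 1]{AGG} gives
\begin{equation}\label{CS}
\P(\text{no $B$ occurs})\le e^{-\sum\P(B)}+\sum_B\P^2(B)+\sum_B\sum_{B'\sim B}\big(\P(B)\P(B')+\P(B\cap B')\big).
\end{equation}
The Lov\'asz local lemma \cite[Lemma 5.1.1]{AS} states that if $z_B\in[0,1)$ and $\P(B)\le z_B\prod_{B'\sim B}(1-z_{B'})$ for all $B$, then
\begin{equation}\label{LLL}
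\P(\text{no $B$ occurs})\ge\prod_B(1-z_B).
\end{equation}

The next lemma shows that returning particles restart the process.

\begin{lemma}\label{Lrestart} Let $d\le4$, $\ep>0$, $K\ge0$ and $G\in\F_K$. At a stopping time $\tau$ choose an $\F_\tau$-measurable set $I$ of existing particles and put $\ell(u):=\sum_{i\in I}p(x_i(\tau)+u)$. Let $v'>v\ge v_0(\ep)$. Consider the trials started by the sets $S\subset I$ with $\tau_S\le v'$ at the times $\tau+\tau_S$. Given $\F_\tau$, their mean number is at most $C(v'-v+1)\ell^k(v)$, and the probability that $G$ occurs for none of them is at most
$$\exp\Big(-\frac{(1-\ep)\P(G)}{k!\,m_k}\int_v^{v'}\big(\ell(u)-kp(u)\big)_+^k\,du\Big)+C(K+1)(v'-v+1)\ell^{k+1}(v).$$
The constants $C$ and $v_0$ do not depend on $\lambda$, $K$ or $G$.
\end{lemma}

\noindent\textbf{Proof.} The bound on $\Sigma:=\sum_S\P(\tau_S\le v')$ follows from (\ref{hit}) and Lemma \ref{Lunif}. For the second claim we may assume $\ell(v)\le1$.

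If two of the intervals $[\tau_S,\tau_S+K]$ with $\tau_S\le v'$ intersect, then for one of the two sets $S$ a particle outside $S$ visits the origin during $[\tau_S,\tau_S+K]$. By (\ref{hit}) for single particles, this has probability at most $C(K+1)\ell(v)\Sigma$. Otherwise, given the trajectories of the particles of $I$, the events $G$ for different trials depend on disjoint parts of the Poisson process, and so are independent.

The conditional probability $\pi_S$ of $G$ for the trial of $S$ depends only on the trajectories in $S$. Introduce independent uniform variables $U_S$ and the events $B_S:=\{\tau_S\le v',U_S\le\pi_S\}$. It remains to bound the probability that no $B_S$ occurs. We have $\P(B_S)=\P(G)\P(\tau_S\le v')$. Also $k!\sum_S\prod_{i\in S}z_i\ge(\sum z_i-k\max z_i)_+^k$ for nonnegative $z_i$. So (\ref{hit}) and Lemma \ref{Lunif} show that $e^{-\sum\P(B_S)}$ is at most the stated exponential. For $k=1$ the $B_S$ are independent and we are done.

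For $k\ge2$ apply (\ref{CS}), intersecting sets being neighbours. For each $i$,
$$\sum_{S'\ni i}\P(B_{S'})\le C\ell^{k-1}(v)\int_0^\infty p\le C\ell(v).$$
Let $S'\ne S$ intersect $S$. Given the history of $S$ up to $\tau_S$, the probability that $S'$ meets at the origin at or after $\tau_S$ is at most $C\prod_{i\in S'\setminus S}p(x_i+v)$, by (\ref{hit}) and $m_1<\infty$. The sum of these bounds over $S'$ is at most $C\ell(v)$. Hence the error terms in (\ref{CS}) are at most $C\ell(v)\Sigma$. $\Box$

\medskip
We now give an estimate in the opposite direction. Summing over all particles born by moment $t$, the initial ones included, put
$$\ell_t(u):=\sum_ip(x_i(t)+u),\qquad \tilde\ell_t(u):=\sum_ip(y_i(t)+u).$$
Let $\theta_K$ be the probability that the origin is occupied at some time $\ge K$. Then $\theta_0=1$ and $\theta_K\downarrow\theta$. Call a set \emph{$K$-sparse} if it is covered by finitely many intervals $(s,s+K]$ whose left ends are at least $3K$ apart. A $0$-sparse set is empty.

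\begin{lemma}\label{Lcut} Let $d\le4$, $\ep>0$ and $K\ge0$. There are $\delta,v_0>0$ such that, for all $t\ge0$ and $v\ge v_0$, on the event $\{\ell_t(v)\le\delta\}$
$$\P(\text{the births after $t$ are $K$-sparse}\mid\F_t)\ge\exp\Big(-\lambda v-\frac{\theta_K+\ep}{k!\,m_k}\,\|\ell_t\|^k\Big).$$
\end{lemma}

\noindent\textbf{Proof.} Measure time from $t$. With probability $e^{-\lambda v}$ there is no potential birth in $(0,v]$, independently of the events defined next. Let $B_S$ be the event that $\tau_S<\infty$ and the trial of $S$ has a particle at the origin at some time $\ge\tau_S+K$. If $K>0$, let also $B_{S,i}$, for an existing particle $i\notin S$, be the event that $\tau_S<\infty$ and $i$ visits the origin during $[\tau_S,\tau_S+3K]$.

Suppose that none of these events occurs and that there is no potential birth in $(0,v]$. Go through the finite times $\tau_S$ in increasing order. During $[\tau_S,\tau_S+K]$ the process coincides at the origin with the trial of $S$, and afterwards the particles of that trial never return. Outside these intervals, after time $v$, the origin holds fewer than $k$ particles. So the births are $K$-sparse.

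The event $B_S$ is determined by the trajectories in $S$ and by the Poisson points in $(\tau_S,\tau_S+K]$ with their walks. These intervals are disjoint when no $B_{S,i}$ occurs. As in the previous proof, we may therefore replace the Poisson points by a separate variable $U_S$ for each $S$. Events involving disjoint sets of particles are then independent.

By (\ref{hit}), $\P(B_{S,i})\le C(K+1)\E[p(x_i+\tau_S);\tau_S<\infty]$. By (\ref{entr}), $\E[p(\tau_S);\tau_S<\infty]\le C\int_v^\infty p\,p_S$. So the total probability of the events involving a given particle is at most
$$C\big(1+(K+1)\delta\big)\int_v^\infty p\,\ell_t^{k-1}\le C\big(1+(K+1)\delta\big)\delta^{k-1}\bar p(v).$$
Fix $\ep'>0$. For small $\delta$ and large $v$ we may thus apply (\ref{LLL}) with $z_B=(1+\ep')\P(B)$, and the product there is at least $\exp(-(1+\ep')^2\sum\P(B))$. Finally, by (\ref{hit}) and Lemma \ref{Lunif},
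$$\sum_B\P(B)\le\big(\theta_K+C(K+1)\delta\big)\sum_S\P(\tau_S<\infty)\le(\theta_K+\ep')(1+\ep')\frac{\|\ell_t\|^k}{k!\,m_k}.$$
Taking $\ep'$ small completes the proof. $\Box$

\medskip
For the rest of this section let $k\alpha=1$. We compare $\ell_t$ with $\tilde\ell_t$. Put
$$R_t:=\sum_i\Big(\frac1{1+x_i(t)}-\frac1{1+y_i(t)}\Big),$$
and let $R_t^w$ be the same sum over all potential particles of age at least $w$. Clearly $R_t\le R_t^0$.

\begin{lemma}\label{Lrev} If $k\alpha=1$, then
$$\|\ell_t-\tilde\ell_t\|\le CR_t,\qquad \ell_t(v)-\tilde\ell_t(v)\le Cv^{-\alpha}R_t,\qquad \E R_t^w\le C(1+w)^{-1/3}.$$
\end{lemma}

\noindent\textbf{Proof.} By convexity, $|p'(s)|\le C(1+s)^{-2-\alpha}$. Hence $\|p'(s+\cdot)\|\le C(1+s)^{-2}$ and $|p'(s+v)|\le Cv^{-\alpha}(1+s)^{-2}$. Integrating over $s\in[x_i,y_i]$ gives the first two bounds. By (\ref{hit}), the mean contribution of a potential particle of age $y$ is at most
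$$C\int_0^y\frac{ds}{(1+s)^2}\int_{y-s}^{y+1}p\le\frac{C\log(2+y)}{(1+y)^{1+\alpha}}\le C(1+y)^{-4/3},$$
since $\alpha\ge1/2$. Integrating over $y\ge w$ gives the third bound. $\Box$

\medskip
Let $H(s,t)$ be the probability that $N<\infty$ and the last birth occurs in $(s,t]$. We end the section by bounding the probability of a pause in terms of $H$.

\begin{lemma}\label{Lgap} If $k\alpha=1$, then for $0\le s\le t$ and $0<w\le t$
$$\P\big(N(s,t]>0,\ N(t,t+w]=0\big)\le C(t/w)^CH(s,t)+Cw^{-1/3}.$$
\end{lemma}

\noindent\textbf{Proof.} We may assume $w\ge1$. Outside an event of probability $Cw^{-1/3}$, we have $R^w_{t+w}\le1$, and for every $y\ge w$ at most $(2\lambda+k)y$ potential particles start in $[t+w-y,t]$. Suppose that this holds and that $N(t,t+w]=0$. Then
$$\tilde\ell_{t+w}(u)\le C\min\big((w+u)^{-\alpha},\,tp(u)\big).$$
By Lemma \ref{Lrev}, $\|\ell_{t+w}\|^k\le C\log(2t/w)$ and $\ell_{t+w}(v)\le Cv^{-\alpha}$. Apply Lemma \ref{Lcut} with $K=0$ and a large fixed $v$. With conditional probability at least $c(w/t)^C$ there is no further birth, and the claim follows. $\Box$

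\section{Proofs of the main results}

We begin with two general facts. Since $b(n)\le n$, we have $\E N(t)\le\lambda m_1(k+\E N(t))$, and therefore $\lambda_c\ge1/m_1>0$. Next, let $\mu^K(s)$ count the particles born by moment $K$ that are at the origin at moment $s$. Then
$$1-\theta(\lambda)=\sup_K\E\exp\Big(-\lambda\int_K^\infty b(\mu^K(s))\,ds\Big),$$
and each expectation is continuous in $\lambda$. So the nondecreasing function $\theta$ is upper semicontinuous, that is, right continuous.

\medskip
\noindent\textbf{Proof of Theorem \ref{T1}(i).} Extend the Poisson process to negative times and consider only the potential particles attached to its points. By (\ref{hit}), the mean number of sets of $k$ of them that start before $t$ and meet at the origin after $t+v$ equals
$$\frac{\lambda^k}{k!\,m_k}\int_v^\infty\bar p^{\,k}(u)\,du .$$
As $k\alpha>1$, this is less than $1$ for large $v$. So, with positive probability, there is no such set and no potential birth in $(t,t+v]$. By ergodicity this happens for arbitrarily large integers $t$. If such a $t$ comes after the last visit of the initial particles, there is no birth after $t$. $\Box$

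\medskip
From now on $k\alpha\le1$, and so $d\le4$. We first show that a surviving process is unlikely to make a pause comparable to its age.

\begin{lemma}\label{Lmacro} For every $\ep>0$, $\ \P(\Su,\ N(t,t+\ep t]=0)\to0$ as $t\to\infty$.
\end{lemma}

\noindent\textbf{Proof.} We may assume $\theta>0$ and $\ep\le1$. Since $v\ell_t^k(v)\le\|\ell_t\|^k$, Lemma \ref{Lcut} with $K=0$ bounds $\P(\Su^c|\F_t)$ away from zero on $\{\|\ell_t\|\le M\}$, for every $M$. By L\'evy's zero-one law, $\|\ell_t\|\to\infty$ in probability on $\Su$.

Put $w:=\ep t$ and $\phi(x):=\|p(x+\cdot)\|$. By Lemma \ref{Lp}, $(1+j)\phi(j)\le Cw\phi(w)$ for $j\le w$, and $wp(w)\log w\le C$. Hence (\ref{hit}) gives, for each particle born by moment $t$,
$$\E[\phi(x_i(t+w))\mid\F_t]\le\phi(w/2)+Cp(w)\sum_{0\le j\le w/2}\phi(j)\le C\phi(w).$$
If $N(t,t+w]=0$, then $\|\ell_{t+w}\|$ is at most the sum of $\phi(x_i(t+w))$ over these particles. By Markov's inequality we conclude that, for all $M$ and $\ep$,
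\begin{equation}\label{few}
\P\big(\Su,\ N(t)\phi(t)\le M,\ N(t,t+\ep t]=0\big)\to0 .
\end{equation}

Let $n:=\lceil M/(t^{1/k}p(t))\rceil$. On $\{N(t)\ge n\}$ apply Lemma \ref{Lrestart} at moment $t$ to $n$ particles, with $[v,v']=[w/3,2w/3]$ and $G=\{N(1)>0\}$. On this interval $cM\le t^{1/k}\ell(u)\le C_\ep M$. Thus
$$\limsup_{t\to\infty}\P\big(N(t)\ge n,\ N(t,t+w]=0\big)\le e^{-c\ep M^k}.$$
If $(d,k)\ne(2,1)$, then $\phi(t)\le Ct^{1/k}p(t)$, and the lemma follows from (\ref{few}) by letting $M\to\infty$.

Let $(d,k)=(2,1)$. Now $\phi(t)\sim c_2/\log t$ and $n$ is of order $M\log^2t$. It suffices to show that $N(t)/\log^2t\to\infty$ in probability on $\Su$.

Split $[\sqrt t,t]$ into intervals $(s,s+\ep's]$. If $N(t)\le M\log t$ and $\ep'=\ep'(M)$ is small, at least half of them contain no birth. Averaging (\ref{few}) over these intervals shows that $N(t)/\log t\to\infty$ in probability on $\Su$.

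Fix $\eta<\theta/4$. Take $M$ large, and then $t\ge e^M$ large with $\P(N(t)\ge M\log t)\ge\theta-\eta$. Put
$$t_j:=t^{2^j},\qquad n_j:=16^j\lceil M\log t\rceil,\qquad \vartheta_j:=\P(N(t_j)\ge n_j).$$
Suppose $\vartheta_j\ge\theta/2$. On $\{N(t_j)\ge n_j\}$ consider the moments $u=4^it_j$, $0\le i<\lfloor\log_4t_j\rfloor$. By Lemma \ref{Lrestart} with $K=0$ and $G$ the sure event, given $\F_u$, one of the first $n_j$ particles visits the origin in $[2u,3u]$ with probability at least $c\min(1,n_j/\log^2t_j)$. With probability $\vartheta_j$ the trial started at the first such visit gives $n_j$ births within time $t_j$, hence by moment $4u$. The number of attempts times their success probability is at least $c\min(\log t_j,8^jM)\ge c2^jM$, and sixteen successes give $N(t_{j+1})\ge n_{j+1}$. So $\vartheta_{j+1}\ge\vartheta_j-e^{-c2^jM}$.

By induction, $\vartheta_j\ge\theta-2\eta$ for all $j$. Since $n_j$ is of order $\log^4t_{j+1}$ as $j\to\infty$ and $\eta$ is arbitrary, the claim follows. $\Box$

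\begin{proposition}\label{Psub} Let $k\alpha<1$, and let $\delta>0$ satisfy $k(\alpha+\delta)+\delta<1$. For each $\eta>0$ there is $T_0$ such that, for all $\lambda$ and all $T\ge T_0$,
$$\theta(\lambda)\ge\P\big(N(T)\ge T^{1-\delta}\big)-2\eta .$$
\end{proposition}

\noindent\textbf{Proof.} Denote the probability by $\vartheta(T)$ and suppose that $\vartheta(T)\ge\eta$. Put $L:=\lceil\log T\rceil$ and $T':=(3L+1)T$. On $\{N(T)\ge T^{1-\delta}\}$ let $I$ consist of the first $\lceil T^{1-\delta}\rceil$ particles born. At each moment $(3i-2)T$, $1\le i\le L$, apply Lemma \ref{Lrestart} with $K=0$, $G$ the sure event, and
$$v=T,\qquad v'=T+T^{k(\alpha+\delta)+\delta/2}\le2T .$$
On $[v,v']$ we have $\ell(u)=T^{-\alpha-\delta+o(1)}$. So the integral in the lemma is $T^{\delta/2+o(1)}$ and the error term tends to zero. For large $T$, uniformly in $\lambda$, a meeting occurs with conditional probability at least $1/2$. The trial started at the first meeting gives $T^{1-\delta}$ births within time $T$ with probability at least $\eta$.

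These $L$ attempts occupy disjoint intervals, and $\eta LT^{1-\delta}/4\ge(T')^{1-\delta}$ for large $T$. Hence
$$\vartheta(T')\ge\vartheta(T)-T^{-\eta/16}.$$
Iterate this from any large $T$ with $\vartheta(T)\ge2\eta$. The losses sum to less than $\eta$, and the proposition follows. $\Box$

\medskip
\noindent\textbf{Proof of Theorem \ref{T1}(ii).} For fixed $T$, the probability in Proposition \ref{Psub} is continuous in $\lambda$ and tends to $1$ as $\lambda\to\infty$. Hence $\lambda_c<\infty$.

Let $\theta=\theta(\lambda)>0$ and $\eta<\theta/2$. Let $s(T)$ be the largest integer $s$ with $\P(N(T)\ge s)\ge\theta-\eta$. Fix a large $L$. By Lemma \ref{Lmacro}, for large $T$ all the intervals $((2i-1)T,2iT]$, $1\le i\le L$, contain births with probability at least $\theta-\eta/2$. Start a trial of length $T$ at the first birth in each of them. The binomial bound gives
$$s((2L+1)T)\ge\theta L\,s(T)/4 .$$
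Since $L$ can be arbitrarily large, $s(T)\ge T^{1-\delta}$ for all large $T$. Fix such a $T\ge T_0$. Proposition \ref{Psub} gives $\liminf_{\lambda'\to\lambda}\theta(\lambda')\ge\theta-3\eta$. So $\theta$ is lower semicontinuous, and hence continuous. $\Box$

\medskip
In the remainder of the paper $k\alpha=1$. The next lemma strengthens Lemma \ref{Lmacro}. Its proof bounds the frequency of pauses of length $v$ at late times by the probability that a fresh process stops at an age of order $v$. These probabilities are summable over dyadic $v$.

\begin{lemma}\label{Ltight} We have
$$\lim_{v\to\infty}\limsup_{T\to\infty}\frac1T\int_0^T\P\big(\Su,\ N(t,t+v]=0\big)\,dt=0 .$$
\end{lemma}

\noindent\textbf{Proof.} Assume $\theta>0$ and put
$$D:=\min\{2^j:\ j\ge j_0,\ N(2^{j-1},2^j]=0\}.$$
For $j>j_0$, Lemma \ref{Lgap} gives $\P(D=2^j)\le CH(2^{j-2},2^{j-1})+C2^{-j/3}$, which is summable. By Lemma \ref{Lmacro}, $\P(\Su,D=2^{j_0})\to0$ as $j_0\to\infty$. So we can fix $j_0\ge1$ with $\pi:=\P(D<\infty)<1$.

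Let $v\ge2^{j_0}$ be a power of $2$. Run trials one after another, starting at $\tau_1=0$. The $i$-th trial has its own variable $D_i$ and is stopped at $\tau_i+\min(D_i,v)$. A \emph{waiting period} follows, until the next birth $\tau_{i+1}$ of the whole process. Call the trial \emph{long} if $D_i>v$ and \emph{short} otherwise. Call it \emph{bad} if it is long and no long trial starts in $J_i:=(\tau_i+v,\tau_i+3v]$. We claim that
\begin{equation}\label{bad}
\P(\text{trial $i$ is bad}\mid\F_{\tau_i})\le\psi(v),\qquad\text{where}\quad\sum_j\psi(2^j)<\infty .
\end{equation}

If trial $i$ is bad, then $J_i$ is covered by short trials and waiting periods. There are two cases.

In the first case, short trials cover a length at least $v$. Then for some $n$ the next $n$ trials are short and one of them lasts at least $v/n$. This has probability at most
$$\sum_{n\ge1}n\pi^{n-1}\P(v/n\le D\le v).$$
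The sum of this expression over dyadic $v$ is at most $\sum_nn\pi^{n-1}(1+\log_2n)<\infty$.

In the second case, waiting periods cover a length at least $v$. Number those meeting $J_i$ backwards in time. For some $j\ge1$, the $j$-th covers a length at least $v/n$, where $n=j(j+1)$, and it is followed by $j-1$ short trials. For a given $j$ there are at most $2n$ waiting periods that cover this much. Given the past at its end, each is followed by $j-1$ short trials with probability at most $\pi^{j-1}$.

Suppose that there is at least one such period, and put $w:=v/(2n)$. Then the $i$-th trial, continued indefinitely, satisfies in its own time $N(v/2,t]>0$ and $N(t,t+w]=0$ for some $t\in w\z\cap[v,3v]$. By Lemma \ref{Lgap} this has probability at most $Cn^C(H(v/2,3v)+v^{-1/3})$. Multiplying by $2n\pi^{j-1}$ and summing over $j$, we bound the probability of the second case by $C(H(v/2,3v)+v^{-1/3})$. This proves (\ref{bad}).

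Call a maximal interval without births a \emph{pause}. To each pause longer than $4v$ assign the last trial started at or before its beginning. Different pauses get different trials, and the starting times of these trials are more than $4v$ apart. The mean number of such pauses before the first long trial is at most $1/(1-\pi)$.

For any other such pause, the last long trial $i$ preceding it is bad. At most one of the pauses attached in this way to $i$ is assigned a trial started by moment $\tau_i+4v$. The others are assigned members of an unbroken run of short trials started after that moment. Whether $i$ is bad is known at moment $\tau_i+4v$. So a bad trial accounts for at most $1/(1-\pi)$ pauses on average.

At most $T/v+1$ long trials start by moment $T$, so the mean number of all trials started by then is at most $(T/v+1)/(1-\pi)$. Altogether, the mean number of pauses longer than $4v$ that begin before $T$ is at most $C+C\psi(v)T/v$.

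Summing over dyadic $v\ge v_0$, we see that the pauses with lengths in $(4v_0,\ep T]$ that begin before $T$ have mean total length at most
$$C\ep T+CT\sum_{2^j\ge v_0}\psi(2^j).$$
By Lemma \ref{Lmacro}, on $\Su$ the pauses longer than $\ep T$ cover a part of $[0,T]$ of mean length $o(T)$. Let $T\to\infty$, then $\ep\to0$ and $v_0\to\infty$. $\Box$

\begin{proposition}\label{Plln} If $\theta>0$, there is $\rho\in(0,\lambda]$ such that $N(T)/T\to\rho\mathbf 1_\Su$ in $L^1$. Moreover, for $\Delta_w(t):=(N(t,t+w]/w-\rho)_+$,
\begin{equation}\label{local}
\lim_{w\to\infty}\limsup_{T\to\infty}\frac1T\int_0^T\E\Delta_w^k(t)\,dt=0 .
\end{equation}
\end{proposition}

\noindent\textbf{Proof.} The births are dominated by a Poisson process of rate $\lambda$, which gives all the uniform integrability used below. Put $\rho:=\theta^{-1}\limsup\E N(T)/T$. Then $\rho\le\lambda$, and $\rho>0$ by Lemma \ref{Ltight}.

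Given a small $\ep>0$, choose $K\ge1$ and $G\in\F_K$ with $\P(G\triangle\Su)\le\ep$. Let $y>K$. Run trials one after another, each starting at the first birth after the end of the previous one. If $G$ occurs for the $i$-th trial, it lasts for time $D_i=y$, and its reward $W_i$ is its number of births. Otherwise $D_i=K$ and $W_i=0$. The pairs $(D_i,W_i)$ are i.i.d., once the sequence is completed by independent copies on $\Su^c$. For large $y$,
$$|\E D_1-\theta y|\le C\ep y,\qquad |\E W_1-\E N(y)|\le C\ep y .$$

Let $U(T)$ be the time in $[0,T]$ not covered by trials. For any $v$, it is at most $v$ times the number of trials started by $T$, plus the measure of $\{t\le T:N(t,t+v]=0\}$. By Lemma \ref{Ltight}, $\limsup_T\E[U(T);\Su]/T\le\ep$ if $y$ is large. On $\Su$, by the strong law, the total reward collected by moment $T$ equals
\begin{equation}\label{reward}
(T-U(T))\,\E W_1/\E D_1+o(T),
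\end{equation}
and it does not exceed $N(T)$. Take $y$ along a sequence realizing the upper limit that defines $\rho$. We get $\limsup_T\E[(\rho-N(T)/T)_+;\Su]\le C\ep$. Since $\ep$ is arbitrary, $\limsup\E N(T)/T=\theta\rho$, and $N(T)/T\to0$ on $\Su^c$, the convergence in $L^1$ follows.

This convergence gives $\E|W_1-\rho D_1|\le C\ep y$ for large $y$. By (\ref{reward}), the births in $[0,T]$ that are not counted in rewards then have mean number at most $C\ep T$ for large $T$. For an interval $J$ of length $w$, the excess $N(J)-\rho w$ is at most the number of uncounted births in $J$, plus $2\rho y$, plus the sum of $|W_i-\rho D_i|$ over the trials meeting $J$. Integration over the position of $J$ yields, for $w\ge y$,
$$\limsup_{T\to\infty}\frac1T\int_0^T\E\Delta_w(t)\,dt\le C\ep+2\rho y/w .$$
All moments of $\Delta_w$ are bounded for $w\ge1$, so (\ref{local}) follows. $\Box$

\begin{proposition}\label{Plow} If $\theta>0$ and $\beta:=c_*\theta\rho^k$, then $\P(n<N<\infty)\ge n^{1-\beta-o(1)}$. In particular, $\beta\ge1$.
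\end{proposition}

\noindent\textbf{Proof.} Let $t$ be uniform on $[T/2,T]$ and independent of the process, and put $N(s)=0$ for $s<0$. Spreading each birth uniformly over the preceding interval of length $w$, we get for $u\ge0$
$$\tilde\ell_t(u+w)\le kp(u)+\rho\bar p(u)+f_t(u),\qquad f_t(u):=\int_0^\infty p(u+s)\Delta_w(t-s)\,ds .$$
By Minkowski's inequality and (\ref{local}), $\E f_t^k(u)\le\ep_w\bar p^{\,k}(u)$ for all $u$ and all large $T$, where $\ep_w\to0$ as $w\to\infty$. By Lemma \ref{Lp},
$$\int_0^T\bar p^{\,k}(u)\,du\sim(kc_d)^k\log T .$$
The integrals of $\tilde\ell_t^{\,k}$ over $[0,w]$ and $[T,\infty)$ are bounded in probability, because $\E\tilde\ell_t(0)\le C$ and $\tilde\ell_t(u)\le(N(T)+k)p(u)$. With Lemma \ref{Lrev} this shows that, for every $\ep>0$,
\begin{equation}\label{norm}
\|\ell_t\|^k\le\big((kc_d\rho)^k+\ep\big)\log T
\end{equation}
with probability tending to $1$. The same lemma gives $\E\ell_t(v)\le Cv^{-\alpha}$ for $v\ge1$.

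Take $K$ large, so that in particular $\theta_K\le\theta+\ep$. Take $\delta$ from Lemma \ref{Lcut}, and then $v$ large. Let $E_t\in\F_t$ be the event that (\ref{norm}) holds, $\ell_t(v)\le\delta$, $N(t)>\rho T/4$, and each of the three intervals $(t-jK,t-(j-1)K]$, $j=1,2,3$, contains a birth. By Lemma \ref{Ltight} and Proposition \ref{Plln}, $\P(E_t)\ge\theta/2$ for large $T$.

Let $E_t'$ be the event that $E_t$ occurs and the births after $t$ are $K$-sparse. Lemma \ref{Lcut} gives
$$\int_{T/2}^T\P(E'_t)\,dt\ge cT^{1-\beta-C\ep}.$$
A $K$-sparse set cannot meet three consecutive intervals of length $K$. So $E_t'$ and $E_{t'}'$ are disjoint when $|t-t'|\ge3K$, and the integral is at most $3K\,\P(\rho T/4<N<\infty)$. $\Box$

\medskip
It remains to show that $\beta>1$ can be detected in finite time. For $r>0$ put
$$X(t):=N(t)-rt,\qquad X^*(t):=\sup_{s\le t}X(s),\qquad Y(t):=X^*(t)-X(t).$$
Let $F(v,x)$ be the event that $Y$ reaches $v$ before $X^*$ reaches $[x,\infty)$. Almost surely one of the two happens. Indeed, while $Y<v$ every interval of length $v/r$ contains a birth, and each birth has a fixed chance of being followed by a burst that takes $X$ above $x$. It follows that $\P(G\cap F(v,x))$ is continuous in $\lambda$ for any fixed event $G$.

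\begin{proposition}\label{Pcrit} Let $r,\vartheta>0$ and $1<\beta'<c_*\vartheta r^k$. For every sufficiently small $\eta>0$ and every $K\ge0$ there are $M'$ and $v_*$, not depending on $\lambda$, with the following property. Suppose that $G\in\F_K$, $\P(G)\ge\vartheta$, and
\begin{equation}\label{crit}
\P\big(G\cap F(v_0,M'v_0)\big)<\eta\quad\text{for some }v_0\ge v_* .
\end{equation}
Then there is a stopping time $\sigma$ such that $Y(t)\le C(1+X^*(t))$ for $t<\sigma$, and
\begin{equation}\label{sigma}
\P(\sigma=\infty)\ge\P(G)-2\eta,\qquad \P(\sigma<\infty,\ X^*(\sigma)\ge x)\le Cx^{1-\beta'}.
\end{equation}
In particular, $\{\sigma=\infty\}\subset\Su$ and $\theta(\lambda)\ge\P(G)-2\eta$.
\end{proposition}

\noindent\textbf{Proof.} We first find $Q>1$, $M\ge Q$ and $\eta_0>0$, depending on neither $K$ nor $\lambda$, such that the following holds for $v\ge v_*(K)$.

\smallskip
($*$) \emph{Suppose that $\P(G\cap F(v,Mv))\le2\eta_0$. Let $\tau$ be a stopping time with $Y(\tau)=v$ and $X^*(\tau)\ge Mv$. Given $\F_\tau$, with probability at least $1-Q^{-\beta'}$, $X$ exceeds $X^*(\tau)+v$ before $Y$ next reaches $Qv$.}

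\smallskip
We have $N(\tau)\ge Mv$, and $N(\tau-y,\tau]\ge ry-v$ for $y\le\tau$. So for $j\le Mv$ the $j$-th youngest particle has age at most $(j+v)/r$. Apply Lemma \ref{Lrestart} to these $\lfloor Mv\rfloor$ particles and the interval $[v,Lv]$. We have $\ell(v)\le CMv^{-\alpha}$ and, uniformly in $z\in[1,L]$ as $v\to\infty$,
$$v^\alpha\ell(vz)\ge kc_dr\Big[\Big(z+\frac1r\Big)^{-\alpha}-\Big(z+\frac{M+1}r\Big)^{-\alpha}\Big]-o(1).$$
Since $k\alpha=1$, the integral over $[1,L]$ of the $k$-th power of the bracket tends to $\log\frac{rL+1}{r+1}$ as $M\to\infty$. The error term of the lemma is $O(v^{-\alpha})$.

Fix $\beta''\in(\beta',c_*\vartheta r^k)$, put $Q:=rL+3$, and take $L$ so large that
$$\Big(\frac{r+1}{rL+1}\Big)^{\beta''}\le\frac13Q^{-\beta'}.$$
For a large $M\ge Q$ and all large $v$, the probability that $G$ occurs for none of the trials is then at most $\frac23Q^{-\beta'}$. The mean number of trials is at most $CLM^k$. So for small $\eta_0$, the probability that $G\cap F(v,Mv)$ occurs for one of them is at most $\frac13Q^{-\beta'}$.

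Outside these two events, $F(v,Mv)$ fails for a trial started by moment $\tau+Lv$. From $\tau$ to its start, $Y\le(rL+1)v$. The increments of $X$ dominate those of the trial. Hence $X$ then gains at least $Mv$ while $Y$ stays below $(rL+2)v$. This proves ($*$).

Let $\eta\le\eta_0$. Choose $J$ with $\sum_{j>J}MQ^{j(1-\beta')}\le\eta$, and put
$$M':=MQ^J,\qquad v_j:=Q^jv_0,\qquad F_j:=F(v_j,Mv_j).$$
Let $E_j$ be the event that $Y(t)\ge v_{j+1}$ at some moment $t$ with $Mv_j\le X^*(t)<Mv_{j+1}$. Then $F_{j+1}\subset F_j\cup E_j$. By (\ref{crit}), $\P(G\cap F_i)<\eta$ for $i\le J$.

Let $j\ge J$ and suppose that $\P(G\cap F_i)\le2\eta$ for all $i\le j$. Once $X^*\ge Mv_j$, divide time into rounds, each ending when $X^*$ has grown by at least $v_0$. Each round starts with $Y=0$, and at most $MQ^{j+1}$ rounds start while $X^*<Mv_{j+1}$. The process $Y$ has no upward jumps. If it reaches $v_i$, $i\le j$, in a round, then by ($*$) it reaches $v_{i+1}$ in that round with conditional probability at most $Q^{-\beta'}$. Therefore
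\begin{equation}\label{Ej}
\P(E_j)\le MQ^{(j+1)(1-\beta')} .
\end{equation}
By induction, $\P(G\cap F_{j+1})\le\eta+\sum_{i=J}^j\P(E_i)\le2\eta$. Thus (\ref{Ej}) holds for all $j\ge J$.

Let $\sigma$ be the first moment at which $F_J$ or one of the $E_j$, $j\ge J$, is realized. The bound on $Y$ is immediate, and (\ref{sigma}) follows from (\ref{Ej}). On $\Su^c$, $X^*$ is bounded and $Y\to\infty$, so $\sigma<\infty$. $\Box$

\medskip
\noindent\textbf{Proof of Theorem \ref{T1}(iii) and Theorem \ref{T2}.} Apply Proposition \ref{Pcrit} with $G$ the sure event and $c_*r^k>1$. Condition (\ref{crit}) holds for large $\lambda$, because births occur at rate at least $\lambda b(k)$ until one of the initial particles leaves. So $\lambda_c<\infty$.

For $\lambda>\lambda_c$, Proposition \ref{Plow} and $\rho\le\lambda$ give $\theta(\lambda)\ge1/(c_*\lambda^k)$. By right continuity, $\theta(\lambda_c)>0$. Thus Propositions \ref{Plln} and \ref{Plow} apply to all $\lambda\ge\lambda_c$, and $\beta(\lambda_c)\ge1$.

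Suppose now that $\beta(\lambda)>1$, and let $1<\beta'<\beta(\lambda)$. Choose $r<\rho$ and $\vartheta<\theta$ with $c_*\vartheta r^k>\beta'$. For a small $\eta$, choose $K$ and $G\in\F_K$ with $\P(G\triangle\Su)<\eta/2$, so that $\P(G)\ge\vartheta$. By Proposition \ref{Plln} and the monotonicity of $N$, on $\Su$ we have $X(vz)/v\to(\rho-r)z$ in probability as $v\to\infty$, uniformly for bounded $z$. Hence $\P(\Su\cap F(v,M'v))\to0$, and (\ref{crit}) holds at $\lambda$.

By continuity, (\ref{crit}) holds with the same $G$ and $v_0$ for all $\lambda'$ near $\lambda$. So $\theta(\lambda')\ge\theta(\lambda)-3\eta$ for such $\lambda'$. Thus $\theta$ is continuous at every $\lambda$ with $\beta(\lambda)>1$. Since it is discontinuous at $\lambda_c$, we obtain (\ref{jump}).

The martingale $N(T)-\lambda\int_0^Tb(\mu_0(t))dt$ has variance at most $\lambda T$. So on $\Su$ the time average of $b(\mu_0)$ converges in probability to $\rho/\lambda$. By the monotone coupling, $\rho(\lambda)/\lambda$ is nondecreasing. Hence $\beta(\lambda)\ge(\lambda/\lambda_c)^k$, and $\theta$ is continuous on $[\lambda_c,\infty)$.

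It remains to prove the upper bound in (\ref{tail}), which is trivial at $\lambda_c$. For $\lambda>\lambda_c$ take $\beta'$ and $r$ as above, and $\sigma$ from Proposition \ref{Pcrit} with $\P(\sigma=\infty)>0$. Let $x:=T/\log^2T$. On $\{\sigma>T,X^*(T)<x\}$ we have $Y\le Cx$ and $X\ge-Cx$ on $[0,T]$. In particular, every subinterval of length $C_1x$ contains a birth.

Divide $[0,T]$ into blocks of length $(C_1+C_2)x$. In each block start a trial of length $C_2x$ at the first birth. Since $r<\rho$, for large $C_2$ each trial takes $X$ above $x$ with conditional probability at least $\theta/2$. So $\P(\sigma>T,X^*(T)<x)\le e^{-c\log^2T}$. Together with (\ref{sigma}) this gives
$$\P(T<\sigma<\infty)\le T^{1-\beta'+o(1)} .$$
Let $Z$ be the number of potential births in $(0,\sigma]$. The Poisson tail bound yields $\P(Z>n,\ \sigma<\infty)\le n^{1-\beta'+o(1)}$.

Finally, run trials one after another, each until its own time $\sigma$, starting the next at the following birth. On $\Su^c$ all these times are finite. Every birth either starts a trial or is a potential birth during one. Therefore
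$$\P(n<N<\infty)\le\P(\sigma<\infty)^{\log^2n}+\log^2n\ \P\Big(Z+1>\frac n{\log^2n},\ \sigma<\infty\Big)\le n^{1-\beta'+o(1)} .$$
Letting $\beta'\uparrow\beta(\lambda)$ completes the proof. $\Box$

\end{document}
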